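\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathbf O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\begin{document}

\title{Principal $2$-blocks with few rational characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Principal blocks, fields of values, real characters, Suzuki $2$-groups}
\subjclass[2010]{20C15, 20C20, 20D15}

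\begin{abstract}
Let $G$ be a finite group whose principal $2$-block contains at most three rational irreducible characters. We prove that a Sylow $2$-subgroup of $G$ is dihedral, generalized quaternion, or of nilpotency class at most $4$. Outside the first two families, class $4$ occurs exactly for the orders $2^{11}$ and $2^{33}$. This determines the number of central extensions that can be needed in the theorem of Moret\'o and Navarro on groups with three real characters.
\end{abstract}

\maketitle

\section*{Introduction}

By a classical theorem of Burnside, a finite group has odd order exactly when it has only one real irreducible character. One therefore expects a group with few real characters to have very restricted Sylow $2$-subgroups. S.~Iwasaki \cite{Iwa80} showed that if there are two real irreducible characters, then the Sylow $2$-subgroup is normal, and is homocyclic or a Suzuki $2$-group. (We count cyclic groups as homocyclic.)

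For three real characters the known description is incomplete. A.~Moret\'o and G.~Navarro \cite{MN08} proved that the group is solvable, and that a Sylow $2$-subgroup $P$ is homocyclic, quaternion of order $8$, or an \emph{iterated} central extension of a Suzuki $2$-group. Their theorem does not say how many extensions are needed. Answering a question of theirs, M.~L.~Lewis \cite{Lew08} found an example where one is not enough: in his group, $P/\ZZ_2(P)$ is a Suzuki $2$-group. As far as we know, it has remained open whether the number of extensions, and so the class of $P$, is bounded at all.

In this note we find the exact bound. We obtain it under a much weaker hypothesis, which counts only rational characters and only those in the principal $2$-block.

\begin{thmA}
Let $G$ be a finite group and let $P$ be a Sylow $2$-subgroup of $G$. Suppose that the principal $2$-block of $G$ contains at most three rational irreducible characters, and that $P$ is neither dihedral nor generalized quaternion. Then $P$ has nilpotency class at most $4$. If the class is $4$, then $G$ is solvable and $|P|\in\{2^{11},2^{33}\}$.
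\end{thmA}

In particular, the derived length of $P$ is at most $3$. The statement is sharp in several respects. Both exceptional orders occur, and so do dihedral and quaternion groups of arbitrarily large order. Moreover, a group with four real irreducible characters can have Sylow $2$-subgroups of arbitrarily large derived length (see Section \ref{sec:comments}).

Counting inside the principal block is suggested by the work of Giannelli, Mart\'inez and Vallejo \cite{GMV26}. Refining a theorem of Navarro and Tiep \cite{NT08}, they show among other things that the principal $2$-block of a group of even order has at least two rational characters of odd degree. We take from them the two devices that keep a rational character in the principal block: Fong's lemma when the degree is odd, and the Alperin--Dade correspondence when we pass through a quotient of odd order. These reduce Theorem A to simple groups and to $2$-groups with an operator group of odd order.

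The non-solvable groups with two or three rational characters in total were studied in \cite{NT08} and by Rossi \cite{Ros18}, and the simple groups found there reappear below. The main new ingredient is our treatment of the $2$-groups. It combines Frobenius--Schur indicators with the eigenvalue method of Higman \cite{Hig63}.

The problem raised above is settled by the following consequence.

\begin{corB}
If $G$ has at most three rational irreducible characters, then a Sylow $2$-subgroup $P$ of $G$ has class at most $4$. If $G$ has exactly three real irreducible characters, then $P$ is homocyclic, or $P\cong Q_8$, or $P/\ZZ_i(P)$ is a Suzuki $2$-group for some $i\le 2$. The value $i=2$ is needed only if $|P|\in\{2^{11},2^{33}\}$, and it is needed for a group of each of these orders.
\end{corB}

The reduction is carried out in Section \ref{sec:red}. Section \ref{sec:simple} deals with simple groups and depends on their classification. In Section \ref{sec:two} we treat $2$-groups and prove the main results. Section \ref{sec:comments} contains further examples and remarks.

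\section{Reducing the problem}\label{sec:red}

All blocks are $2$-blocks. We write $B_0(G)$ for the principal block of $G$, and $r(G)$ for the number of rational characters in $\Irr(B_0(G))$. We begin with some known results.

\begin{lem}\label{lem:blocks}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] If $N\trianglelefteq G$, then $r(G/N)\le r(G)$.
\item[(b)] If $\CC_G(\OO_2(G))\le \OO_2(G)$, then $G$ has only one block.
\item[(c)] A nontrivial real irreducible $2$-Brauer character has even degree. Hence every real $\chi\in\Irr(G)$ of odd degree lies in $B_0(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) are standard, see \cite{Nav98}. The first claim in (c) is Fong's lemma \cite[Theorem 2.30]{Nav98}. It forces the trivial Brauer character to be a constituent of the reduction of $\chi$.
\end{proof}

\begin{thm}[Navarro--Tiep]\label{thm:NT}
Let $G$ be a finite group, $N\trianglelefteq G$ and $\psi\in\Irr(N)$.
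\begin{enumerate}
\item[(a)] If $|G|$ is even, then $G$ has a nontrivial rational irreducible character of odd degree.
\item[(b)] If $G$ has no normal $2$-complement, then $G$ has a non-linear rational irreducible character of odd degree.
\item[(c)] If $|G:N|$ is odd and $\psi$ is real, then exactly one real $\chi\in\Irr(G)$ lies over $\psi$.
\item[(d)] If $\psi$ is real and $G$-invariant, with odd degree and trivial determinant, then $\psi$ has exactly one real extension $\chi$ to $G$ with trivial determinant.
\end{enumerate}
In {\rm (c)} and {\rm (d)}, if $\psi$ is rational then so is $\chi$.
\end{thm}
\begin{proof}
Part (b) is proved in \cite{NT10}, and (a), (c) and (d) in \cite{NT08}. The last claim follows from uniqueness.
\end{proof}

The next argument is taken from \cite[Section 1]{GMV26}.

\begin{lem}\label{lem:up}
Let $N\trianglelefteq G$ have odd index. Then $r(G)$ is at least the number of $G$-orbits of rational characters in $B_0(N)$.
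\end{lem}
\begin{proof}
Let $\psi\in\Irr(B_0(N))$ be rational, let $P\in{\rm Syl}_2(N)$, and put $E=N\CC_G(P)\trianglelefteq G$. By the theorem of Alperin and Dade \cite{Alp76,Dad77}, $\psi$ has a unique extension $\hat\psi$ in $B_0(E)$. Being unique, it is rational. Theorem \ref{thm:NT}(c) gives a rational $\chi\in\Irr(G)$ over $\hat\psi$. Since $B_0(G)$ is the only block covering $B_0(E)$ \cite[Lemma 1.3]{GMV26}, it contains $\chi$. Different orbits give different characters.
\end{proof}

\begin{lem}\label{lem:four}
Let $N\trianglelefteq G$ have even index and let $P\in{\rm Syl}_2(G)$. Suppose that a nontrivial $P$-invariant $\psi\in\Irr(N)$ of odd degree has a rational extension $\hat\psi$ to its stabilizer $T$. Then $r(G)\ge4$.
\end{lem}
\begin{proof}
Since $P\le T$, the group $T/N$ has even order. So it has a nontrivial rational irreducible character $\eta$ of odd degree. By the theorems of Gallagher and Clifford, $\hat\psi^G$ and $(\hat\psi\eta)^G$ are distinct rational irreducible characters of odd degree. The group $G/N$ provides two more, and all four lie in $B_0(G)$ by Lemma \ref{lem:blocks}(c).
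\end{proof}

\begin{cor}\label{cor:chief}
If $r(G)\le3$ and $K/L$ is a non-abelian chief factor of $G$, then $|G:K|$ is odd.
\end{cor}
\begin{proof}
We may assume that $L=1$. Let $P\in{\rm Syl}_2(G)$. By Theorem \ref{thm:NT}(b), $KP$ has a non-linear rational irreducible character of odd degree. Its restriction to $K$ is irreducible and $P$-invariant, and has trivial determinant because $K$ is perfect. Now apply Theorem \ref{thm:NT}(d) and Lemma \ref{lem:four}.
\end{proof}

Let $\mathcal L$ consist of the simple groups $\PSL_2(q)$, $\Sz(2^f)$, $\PSL_3(2^f)$ and $\PSU_3(2^f)$, where $q\ge 4$ and $f\ge2$. The following two statements will be proved in Section \ref{sec:simple}.
\begin{enumerate}
\item[(S1)] Let $S$ be non-abelian simple and let $S\le G\le\Aut(S)$ with $|G:S|$ odd. If $r(G)\le 3$, then $S\in\mathcal L$.
\item[(S2)] Let $V\le Z\le M$ be normal subgroups of $G$, with $V$ minimal normal, $Z$ a $2$-group and $|G:M|$ odd. Suppose that $M/V$ is quasisimple with center $Z/V$, that $M/Z\in\mathcal L$, and that $[V,M]\ne1$. Then $G$ has at least four rational irreducible characters.
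\end{enumerate}

\begin{thm}\label{thm:red}
Assume {\rm (S1)} and {\rm (S2)}. Let $G$ be a finite group with $r(G)\le3$ and $\OO_{2'}(G)=1$, and put $M=\OO^{2'}(G)$. Then either $M$ is a $2$-group, or $M$ is quasisimple, $\ZZ(M)$ is a $2$-group and $M/\ZZ(M)\in\mathcal L$.
\end{thm}
\begin{proof}
We use induction on $|G|$. Let $V$ be a minimal normal subgroup of $G$.

Suppose that $V\cong S^t$ is non-abelian. By Corollary \ref{cor:chief} we have $V=M$, so $t$ is odd and $\CC_G(V)=1$. Let $\psi\in\Irr(S)$ be nontrivial, rational and of odd degree. If $t\ge3$, the products of $j$ copies of $\psi$ and $t-j$ trivial characters, for $0\le j\le3$, lie in four different $G$-orbits in $B_0(V)$. This contradicts Lemma \ref{lem:up}. So $t=1$, and (S1) applies.

We may now assume that $V$ is a $2$-group and that $|G:V|$ is even. Let $O/V=\OO_{2'}(G/V)$. If $[V,O]\ne1$, then $\CC_V(O)=1$, and by the Frattini argument $G$ splits over $V$. Every character of $V$ then has a rational extension to its stabilizer. A Sylow $2$-subgroup fixes some nontrivial character of $V$, so Lemma \ref{lem:four} gives a contradiction. Hence $[V,O]=1$, and $O=V$ because $\OO_{2'}(G)=1$. Induction applies to $G/V$. We are done unless $M/V$ is quasisimple, its center $Z/V$ is a $2$-group, and $M/Z\in\mathcal L$.

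Suppose that $[V,M]\neq1$. The normal $2$-subgroup $Z$ centralizes $V$, so $\CC_M(V)=Z$. Hence $\CC_G(V)$ centralizes $M/Z$, and therefore also the perfect group $M/V$. Since $M/V={\bf F}^*(G/V)$, we get $\CC_G(V)=Z$. By Lemma \ref{lem:blocks}(b), $G$ has only one block, and (S2) gives $r(G)\ge4$.

Thus $V\le\ZZ(M)$. If $V\not\le M'$, then $M=V\times M'$, and the chief factor $M'/\ZZ(M')$ contradicts Corollary \ref{cor:chief}. So $M$ is perfect, and hence quasisimple with center $Z$.
\end{proof}

We close this section with three elementary facts on $2$-groups.

\begin{lem}\label{lem:FS}
Let $P$ be a $2$-group and let $L\le\ZZ(P)$ be elementary abelian.
\begin{enumerate}
\item[(a)] For $\mu\in\Irr(L)$ put $f(\mu)=\sum\mu(x^2)$, where $xL$ runs over the elements of order at most $2$ in $P/L$. If $f(\mu)\neq0$, then a real irreducible character of $P$ lies over $\mu$.
\item[(b)] If $P$ has exponent at most $4$, or if $|P'|\le2$, then every real irreducible character of $P$ is rational.
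\item[(c)] If $A\le P$ and $[A,P]\le L$, then $\Phi(P)$ centralizes $A$.
\end{enumerate}
\end{lem}
\begin{proof}
An element $g$ has $\sum_\chi\nu_2(\chi)\chi(g)$ square roots, where $\nu_2$ is the Frobenius--Schur indicator. Averaging against $\mu$ gives $f(\mu)=\sum_{\chi\in\Irr(P|\mu)}\nu_2(\chi)\chi(1)$, which proves (a). In (b), the values of $\chi$ lie in $\mathbb Q(i)$ in the first case, and are integer multiples of roots of unity in the second. Part (c) holds because $\Phi(P)$ is generated by squares and
\begin{equation}\label{eq:comm}
[y,x^2]=[y,x]^2\,[[y,x],x].\qedhere
\end{equation}
\end{proof}

\section{The simple groups}\label{sec:simple}

This section proves (S1) and (S2). For (S1), by Lemma \ref{lem:up}, it is enough to find four $G$-orbits of rational characters in $B_0(S)$ whenever $S\notin\mathcal L$.

\subsection*{Alternating groups}
The groups $A_5$ and $A_6$ belong to $\mathcal L$. For the others $G=S$.

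\begin{prop}\label{prop:alt}
If $n\ge7$, then $r(A_n)\ge4$.
\end{prop}
\begin{proof}
Take the partitions $(n)$, $(n-2,2)$ and $(n-2,1^2)$. Add $(n-1,1)$ if $n$ is even, and $(n-3,2,1)$ if $n$ is odd. All four have the same $2$-core as $(n)$, so they label characters in $B_0(S_n)$. In each of them the first part exceeds the number of parts. So none is self-conjugate and no two are conjugate. The four characters therefore restrict to distinct rational irreducible characters in $B_0(A_n)$.
\end{proof}

\subsection*{Sporadic groups and groups of Lie type}

\begin{prop}\label{prop:lie}
Statement {\rm (S1)} holds if $S$ is sporadic or of Lie type.
\end{prop}
\begin{proof}
For the sporadic groups and the Tits group we have $G=S$. Here $r(S)\ge4$ can be read from the character tables \cite{Atlas}; see also \cite{Lan78} for the non-principal blocks.

Let $S\notin\mathcal L$ be of Lie type, with Borel subgroup $B$ and (relative) Weyl group $W$. We view $G_2(2)'$ as $\PSU_3(3)$. Write $(1_B)^S=\sum_{\varphi\in\Irr(W)}\varphi(1)\chi_\varphi$. Each $\chi_\varphi$ is rational, unless $S$ has type $E_7$ or $E_8$ and $\varphi(1)$ is $512$ or $4096$ \cite[Section 4.5]{GM20}.

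\smallskip\noindent$\bullet$ Suppose that the defining characteristic is $2$. Then $B_0(S)$ contains every irreducible character except the Steinberg character \cite{Hum06}. As $S\notin\mathcal L$, the group $W$ is not of type $A_1$ or $A_2$, so at least five of the $\chi_\varphi$ are rational. They are fixed by diagonal and field automorphisms. Since $|G:S|$ is odd, this settles every type except $D_4$. For $D_4$, the multiplicity $\varphi(1)$ takes six different values, and we are done as well.

\smallskip\noindent$\bullet$ Suppose that $q$ is odd and that $S$ is $\PSL_3(q)$, $\PSU_3(q)$ or ${}^2G_2(q)$. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the others. By \cite{SF73,War66}, $S$ has rational irreducible characters of the four odd degrees $1$, $q^3$, $q^2+\epsilon q+1$ and $q(q^2+\epsilon q+1)$. They lie in $B_0(S)$ by Lemma \ref{lem:blocks}(c).

\smallskip\noindent$\bullet$ In the remaining cases the characteristic is odd and $4$ divides $|W|$. We claim that $\chi_\varphi$ lies in $B_0(S)$ if $\varphi(1)$ is odd. Let $\mathcal H$ be the endomorphism ring of the permutation module on $S/B$, taken over a large enough $2$-adic ring with residue field $k$. The parameters of this Hecke algebra are odd, so it reduces to $kW$. The idempotent of $B_0(S)$ gives a central idempotent of $\mathcal H$, whose reduction acts as the identity on the trivial $kW$-module. If $\chi_\varphi$ is not in $B_0(S)$, this idempotent annihilates the corresponding $\mathcal H$-lattice of rank $\varphi(1)$. The reduction of that lattice then has no trivial composition factor. All elements of $W$ are real, so $\varphi(1)$ is even by Fong's lemma. This proves the claim.

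Since $\sum\varphi(1)^2=|W|$, the number of $\varphi$ of odd degree is a positive multiple of $4$. The corresponding $\chi_\varphi$ are permuted by $G$ in orbits of odd size, so the number of orbits is even. The trivial and Steinberg characters form two of these orbits. Hence there are at least four.
\end{proof}

\subsection*{Non-central chief factors}

\begin{prop}\label{prop:S2}
Statement {\rm (S2)} holds.
\end{prop}
\begin{proof}
Let $S=M/Z$ and $P\in{\rm Syl}_2(G)$. The group $Z$ centralizes $V$. By Clifford's theorem, $V$ is a direct sum of nontrivial irreducible $\F_2S$-modules. By Theorem \ref{thm:NT}(c), every $G$-orbit of rational characters of $M$ gives a rational character of $G$. The trivial and Steinberg characters of $S$ give two such orbits. In characteristic $2$, Theorem \ref{thm:NT}(a) gives a third.

\smallskip\noindent$\bullet$ If $S$ is $\PSL_3(2^f)$ or $\PSU_3(2^f)$, the unipotent character of degree $2^f(2^f\pm1)$ gives a fourth orbit.

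\smallskip\noindent$\bullet$ Let $S=\PSL_2(q)$ with $q\equiv\pm1\pmod 8$. Linear characters of order $3$ or $4$ of a maximal torus give rational irreducible characters of degree $q\pm1$. Order $4$ is always available, and so is order $3$ unless $3\mid q$. In that case $q$ is a square, and the characters of degree $(q+1)/2$ are rational. So $S$ has four orbits of rational characters.

\smallskip\noindent$\bullet$ Let $S$ be $\SL_2(2^f)$ or $\Sz(2^f)$. If $Z>V$, then $M/V$ has a quotient $\SL_2(5)$ or $2.\Sz(8)$. These have faithful rational characters of degrees $6$ and $64$ respectively \cite{Atlas}, and we are done. So let $Z=V$.

By Steinberg's tensor product theorem \cite{Hum06}, every nontrivial irreducible $\overline{\F}_2S$-module is a tensor product of twists of the natural module. The natural module is free over every cyclic $2$-subgroup of $S$, and hence so is $V$. Therefore every element of $P/V$ lifts to an element of $P$ of the same order. Let $1\neq\lambda\in\Irr(V)$ be $P$-invariant. Then $P/\ker\lambda$ has exponent at most $4$, and in this group $f(\lambda)>0$. By Lemma \ref{lem:FS}, a rational character of $P$ lies over $\lambda$.

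Let $T$ be the stabilizer of $\lambda$ in $G$. The group $(T\cap M)/V$ is a proper subgroup of $S$ containing $P/V$, so it lies in a Borel subgroup. Hence $P\trianglelefteq T$. Theorem \ref{thm:NT}(c) and the Clifford correspondence now give a rational character of $G$ over $\lambda$. This is the fourth one.

\smallskip\noindent$\bullet$ Finally let $S=\PSL_2(q)$ with $q\equiv\pm3\pmod 8$ and $q\ge11$. Write $P/Z=\{1,t,u,tu\}$ and $U=\Irr(V)$. We claim that $(1+t)(1+u)$ does not annihilate $U$. Suppose that it does. All four-subgroups of $S$ are conjugate, so for every involution $v$ the subgroup $[U,v]$ is centralized by every involution of $\CC_S(v)$. Now $\CC_S(v)$ is a dihedral maximal subgroup of order $4k$ with $k>1$ odd. So it centralizes $[U,v]$.

Let $c\in\CC_S(t)$ have order $k$, and put $U_1=[U,c]\ne0$. Then $[U_1,t]\le U_1\cap\CC_U(c)=0$. As $u$ inverts $c$, it acts nontrivially on $U_1$. Hence $[U_1,u]=[U_1,tu]$ is nonzero, and it is centralized by $\langle\CC_S(u),\CC_S(tu)\rangle=S$. This contradiction proves the claim.

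So $\lambda=\prod_{g\in P/Z}\mu^g$ is nontrivial for some $\mu\in U$. Since $|Z:V|\le2$, the group $Z$ is abelian and its squares form a subgroup of $\CC_V(M)=1$. Thus $Z$ is elementary abelian. Extend $\mu$ to $Z$ and compose with the transfer $P\to Z$. This gives an extension of $\lambda$ to $P$ of order $2$. If $T$ is the stabilizer of $\lambda$, then restriction $H^2(T/V,\F_2)\to H^2(P/V,\F_2)$ is injective. So $\lambda$ also has an extension of order $2$ to $T$, and Lemma \ref{lem:four} applies.
\end{proof}

\section{The $2$-groups}\label{sec:two}

Let $P\neq1$ be a $2$-group and let $H$ be a group of odd order acting on $P$. We call $P$ \emph{admissible} if $H$ has at most three orbits on the rational irreducible characters of $P$. This property passes to quotients by proper $H$-invariant normal subgroups. We may assume that $H$ acts faithfully on $P$, and hence on $V=P/\Phi(P)$. We write $|V|=2^n$.

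Let $P$ be admissible. It has $2^n-1$ linear characters of order $2$, and all $H$-orbits have odd size. So these characters fall into an odd number of orbits, which must be $1$. By Brauer's permutation lemma, $H$ is transitive on $V\setminus\{0\}$. Furthermore,
\begin{equation}\label{eq:one}
\text{the non-linear rational characters of $P$ form at most one $H$-orbit.}
\end{equation}

Let $F=\F_{2^n}$ and let $\theta\ne1$ be an automorphism of $F$ of odd order, with fixed field $F_0$. Recall Higman's group $A(n,\theta)$. Its Frattini quotient $V$ and its Frattini subgroup $W$ can both be identified with $F$, so that squaring and commutation are given by
$$s(x)=x^{1+\theta},\qquad b(x,y)=xy^\theta+x^\theta y.$$
The map $s$ is a bijection, and $b$ vanishes on every line $F_0x$.

\begin{thm}[Higman, Thompson]\label{thm:HT}
Suppose that a solvable group of automorphisms of a $2$-group $P$ is transitive on its involutions. Then $P$ is homocyclic, generalized quaternion or a Suzuki $2$-group. If $P$ is a Suzuki $2$-group, then $P'=\Phi(P)=\ZZ(P)=\{x\mid x^2=1\}$, and either $P\cong A(n,\theta)$ or $|P|=|\ZZ(P)|^3$.
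\end{thm}
\begin{proof}
See \cite{Hig63} and \cite[Theorems VIII.7.9 and IX.8.6]{HB82}.
\end{proof}

An admissible group $P$ is \emph{of type I} if $H$ is transitive on its involutions. It is then homocyclic, $Q_8$ or a Suzuki $2$-group, since larger quaternion groups have no nontrivial automorphism of odd order.

An admissible group $P$ is \emph{of type II} if $\Phi(P)$ is elementary abelian and contains an $H$-invariant subgroup $1\neq K\le\ZZ(P)$ with the following properties.
\begin{itemize}
\item $P/K\cong A(n,\theta)$.
\item The characters $1\neq\lambda\in\Irr(K)$ form one $H$-orbit, and each lies under a rational character of $P$.
\item Let $\beta\colon V\times W\to K$ be induced by commutation, where $W=\Phi(P)/K$. Then $\beta_\lambda=\lambda\circ\beta$ is a perfect pairing for all $\lambda\ne1$.
\end{itemize}
In expressions such as $\lambda\circ\beta$ we regard $\lambda$ as a linear form with values in $\F_2$.

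We build admissible groups from the top, one chief factor of $P\rtimes H$ at a time. Note that a minimal $H$-invariant normal subgroup of $P$ is central and elementary abelian.

\subsection*{The first extension}

\begin{prop}\label{prop:first}
Let $P$ be admissible and let $L\le\Phi(P)$ be a minimal $H$-invariant normal subgroup. If $P/L$ is of type I, then $P$ is of type I, or of type II with $K=L$.
\end{prop}
\begin{proof}
Suppose first that $L=\Phi(P)$. Squaring $V\to L$ is $H$-equivariant and nontrivial, so by transitivity all involutions lie in $L$. The real characters of $P$ are rational by Lemma \ref{lem:FS}(b). Apply Brauer's permutation lemma to each $h\in H$ composed with inversion. It shows that $H$ has equally many orbits on real classes and on real characters, hence at most three. The number of orbits on $L\setminus\{1\}$ is odd, so it is $1$. Thus $P$ is of type I.

Now let $L<\Phi(P)$, and let $\Omega=Y/L$ consist of the elements of order at most $2$ in $P/L$. Then $\Omega$ is central and $Y\le\Phi(P)$, so $Y$ is abelian by Lemma \ref{lem:FS}(c). Squaring is a homomorphism $\Omega\to L$ of irreducible $H$-modules. If it is an isomorphism, then $P$ is of type I. So we may assume that $Y$ is elementary abelian.

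Let $1\ne\lambda\in\Irr(L)$. Then $f(\lambda)=|\Omega|$, so there are real characters over $\lambda$. They are rational by Lemma \ref{lem:FS}(b), because either $P/L$ is abelian or $P$ has exponent $4$. They are non-linear because $L\le\Phi(P)$. Hence \eqref{eq:one} has three consequences:
\begin{itemize}
\item $H$ is transitive on the nontrivial characters of $L$;
\item the number of real characters over $\lambda$ is odd;
\item all rational, and hence all real, irreducible characters of $P/L$ are linear.
\end{itemize}
So $P/L$ has $2^n$ real irreducible characters, and the Frobenius--Schur formula gives $|\Omega|=2^n$. Therefore $P/L$ is homocyclic or some $A(n,\theta)$, and its only real elements are those of $\Omega$.

The real classes of $P/\ker\lambda$ are now precisely the classes contained in $Y/\ker\lambda$. Let $\Omega_0\le\Omega$ consist of the elements whose preimages are central in $P/\ker\lambda$. The number of real classes is
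$$2|\Omega_0|+(|\Omega|-|\Omega_0|)=2^n+|\Omega_0|.$$
Thus exactly $|\Omega_0|$ real characters lie over $\lambda$. This number is odd, so $\Omega_0=1$. If $P/L$ were abelian, $\Phi(P)$ would be central by Lemma \ref{lem:FS}(c), and then $\Omega_0=\Omega$. So $P/L\cong A(n,\theta)$ and $Y=\Phi(P)$. Finally, $\Omega_0=1$ says that $\beta_\lambda$ is perfect.
\end{proof}

For $x\in F$ and $i\in\mathbb Z/n$ write $x_i=x^{2^i}$. Let $x^\theta=x_a$, and note that $2a\ne0$ in $\mathbb Z/n$. The functions $x_ix_j$, indexed by unordered pairs and allowing $i=j$, are linearly independent. Every bi-additive map $F\times F\to\F_2$ is uniquely of the form $\sum c_{ij}x_iy_j$, where $c_{i+1,j+1}=c_{ij}^2$. We write $\Tr$ for the trace from $F$ to $\F_2$.

\begin{lem}\label{lem:coord}
Let $P$ be of type II. Then $\theta$ has order $3$, so that $n=3m$ and $|F_0|=2^m$. The identifications of $V$ and $W$ with $F$ can be chosen so that the following hold.
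\begin{enumerate}
\item[(a)] If $n\neq6$ and $p$ is a primitive prime divisor of $2^n-1$, then some $h\in H$ of order $p$ acts on $V$ as a scalar $\zeta\in F$ and centralizes $K$.
\item[(b)] We have $\beta_\lambda(y,w)=\Tr(u_\lambda y^{\theta^2}w)$, where $\lambda\mapsto u_\lambda$ embeds $\Irr(K)$ in $\ker\Tr_{F/F_0}$. In particular $|K|\le2^{2m}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\ne0$, the map $\beta(x,\cdot)\colon W\to K$ is onto because every $\beta_\lambda$ is perfect. It kills $s(x)\neq0$, so $|K|<2^n$.

Let $n\ne6$. As $n\geq3$, a primitive prime divisor $p$ exists by Zsigmondy's theorem. By transitivity $H$ has an element $h$ of order $p$, and $h$ centralizes $K$ because $|K|<2^n$. Let $\Lambda$ be the group of all $g\in\GL(V)$ such that $s\circ g=g'\circ s$ for some $g'\in\GL(W)$. It contains $H$ and $F^\times$, and $F^\times$ contains a Sylow $p$-subgroup of $\GL(V)$. So $h$ is $\Lambda$-conjugate to a scalar. Changing coordinates by an element of $\Lambda$ gives (a).

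Since $\Phi(P)$ is elementary abelian, \eqref{eq:comm} gives $\beta(y,s(x))=\beta(x,b(x,y))$. If $\beta_\lambda(y,w)=\sum c_{ij}y_iw_j$, this reads
$$\sum c_{ij}\,y_ix_jx_{j+a}=\sum c_{ij}\,x_i\,(x_jy_{j+a}+x_{j+a}y_j).$$
The coefficients of $x_j^2y_{j+a}$ and $x_{j+a}^2y_j$ show that $c_{jj}=c_{j+a,j}=0$. If $c_{ij}\ne0$, then $y_ix_jx_{j+a}$ occurs on the left. On the right, every monomial containing $y_i$ contains $x_{i-a}$ or $x_{i+a}$. It follows that $i=j-a$ or $i=j+2a$.

If $n=6$, then $\theta$ has order $3$ automatically. Otherwise take $\lambda\ne1$ and $c_{ij}\ne0$. As $\beta_\lambda$ is $h$-invariant, $p$ divides $2^i+2^j(1+2^a)$. For either value of $i$ this means that $p$ divides $1+2^a+2^{2a}$, and hence $2^{3a}-1$. So $n\mid 3a$ and $\theta^3=1$.

Thus $c_{ij}=0$ unless $i=j+2a$, which gives the formula in (b). Finally, $\Tr(u_\lambda x^{1+\theta+\theta^2})=\beta_\lambda(x,s(x))=0$ for all $x$. The norm maps $F$ onto $F_0$, so $\Tr_{F/F_0}(u_\lambda)=0$.
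\end{proof}

\subsection*{The second extension}
We shall use the following criterion twice.

\begin{lem}\label{lem:line}
Let $A\le\Phi(P)$ be an elementary abelian normal subgroup of $P$ with $P/A\cong A(n,\theta)$, and let $\alpha\in\Irr(A)$. Suppose that the image in $V$ of the stabilizer $P_\alpha$ lies in a line $F_0x$. Then every real character in $\Irr(P|\alpha)$ is rational.
\end{lem}
\begin{proof}
As $b$ vanishes on $F_0x$, the group $P_\alpha/A$ is abelian. So the derived subgroup of $P_\alpha/\ker\alpha$ has order at most $2$. Since $\alpha$ is real, the Clifford correspondent of a real character over $\alpha$ is real. It is therefore rational by Lemma \ref{lem:FS}(b).
\end{proof}

\begin{prop}\label{prop:second}
Let $P$ be admissible, and let $1\neq B\le\ZZ(P)\cap\Phi(P)$ be elementary abelian and $H$-invariant. Suppose that $P/B$ is of type II, with $K=A/B$. Then:
\begin{enumerate}
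\item[(a)] $A$ is elementary abelian, $[A,P]=B$, and $A$ contains every involution of $P$;
\item[(b)] $|K|=2^{2m}$ and $|B|=2^n$;
\item[(c)] $n\in\{3,9\}$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:FS}(c), $\Phi(P)$ centralizes $A$. The group $A$ is generated by $B$ and the elements $[y,x]$ with $y\in\Phi(P)$ and $x\in P$. Since $y^2\in B$, we have $1=[y^2,x]=[y,x]^2$. So $A$ is elementary abelian.

Suppose that $[A,P]<B$. Passing to a quotient, we may assume that $B$ is an irreducible $H$-module and that $A$ is central. By Maschke's theorem, $A=B\times K_1$ with $K_1$ invariant under $H$. Apply Proposition \ref{prop:first} to $P/K_1$ and $A/K_1$. The group $P/K_1$ is not of type I, since it is non-abelian and $H$ acts reducibly on its Frattini subgroup. So it is of type II, and it has a rational character that is nontrivial on $B$. Together with the rational characters of $P/B$ over $K$, this contradicts \eqref{eq:one}. Hence $[A,P]=B$.

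Commutation induces bi-additive maps $\gamma\colon V\times K\to B$ and $\varepsilon\colon W\times W\to B$. By \eqref{eq:comm},
\begin{equation}\label{eq:second}
\varepsilon(s(x),w)=\gamma(x,\beta(x,w)).
\end{equation}
Fix $1\ne\mu\in\Irr(B)$, and note that $\mu\circ\gamma\ne0$. By Lemma \ref{lem:coord}(b), there is an additive map $u\colon F\to F$, not zero, such that
$$\mu\circ\gamma(x,\beta(y,w))=\Tr(u(x)y^{\theta^2}w).$$
Also $\mu\circ\varepsilon(w',w)=\Tr(v(w')w)$ for some additive map $v$. Write $u(x)=\sum d_ix_i$ and $v(x)=\sum e_ix_i$. Then \eqref{eq:second} becomes
$$\sum e_i\,x_ix_{i+a}=x_{2a}\sum d_i\,x_i .$$
So $e_i=0$ unless $i\in\{a,2a\}$, and $u(x)=e_ax^\theta+e_{2a}x$. Consequently
$$V_\mu=\{x\in V\mid\mu\circ\gamma(x,K)=0\}=\ker u$$
lies in a line over $F_0$. Since $V/V_\mu$ embeds in $\Irr(K)$, we get $|K|\ge2^{2m}$. Equality holds by Lemma \ref{lem:coord}(b).

If $\alpha\in\Irr(A)$ lies over $\mu$, then $P_\alpha$ has image $V_\mu$ in $V$. By Lemma \ref{lem:line}, a real character of $P$ over $\mu$ would be rational, contrary to \eqref{eq:one}. So $f(\mu)=0$ for all $\mu\ne1$.

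The elements of order at most $2$ in $P/B$ are those of $\Phi(P)/B$. Squaring induces an $H$-equivariant map $\sigma\colon W\to B$, and $f(\mu)=|K|\sum_{w\in W}\mu(\sigma(w))$. Hence all fibers of $\sigma$ have size $2^n/|B|$. The fiber over $1$ is a proper $H$-invariant subset of $W$ containing $0$. As $H$ is transitive on $W\setminus\{0\}$, this fiber is $\{0\}$. This completes the proof of (a) and (b).

By Huppert's theorem \cite{Hup57}, a solvable subgroup of $\GL_n(2)$ that is transitive on the nonzero vectors is conjugate to a subgroup of $\Gamma{\rm L}_1(2^n)$. So $|H|$ divides $3m(2^{3m}-1)$. On the other hand, $|K|-1=2^{2m}-1$ divides $|H|$. Since $2^m+1$ is coprime to $2^{3m}-1$, it divides $3m$. This forces $m\in\{1,3\}$.
\end{proof}

We say that a group $P$ as in Proposition \ref{prop:second} is \emph{of type III}.

\subsection*{There is no third extension}

\begin{prop}\label{prop:third}
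Let $P$ be admissible and let $L\le\Phi(P)$ be a minimal $H$-invariant normal subgroup. Then $P/L$ is not of type III.
\end{prop}
\begin{proof}
Suppose that it is. Let $\hat A$ and $\hat B$ be the preimages in $P$ of the subgroups $A$ and $B$ of $P/L$. By Lemma \ref{lem:FS}(c), $\Phi(P)$ centralizes $\hat B$. The group $\hat B$ is generated by $L$ and the elements $[y,x]$ with $y\in\hat A$ and $x\in P$. As before, $1=[y^2,x]=[y,x]^2$, so $\hat B$ is elementary abelian. It is not central, for otherwise Proposition \ref{prop:second}(b) would give $|\hat B|=2^n=|B|$. So the image of the commutator map $\delta\colon V\times B\to L$ generates $L$.

Let $p=7$ if $n=3$, and $p=73$ if $n=9$. Take $h$ and $\zeta$ as in Lemma \ref{lem:coord}(a). As an $\langle h\rangle$-module, $B$ is a quotient of $V\otimes K$ and has order $2^n$. So we may identify $B$ with $F$ in such a way that $h$ acts as $\zeta$. The eigenvalues of $h$ on $L$ then have the form $\zeta^{2^i+2^j}$. None of them is $1$, because $2$ has odd order modulo $p$.

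For $y\in\hat A$, the element $y^2\in L$ depends only on $y\hat B$. Since $h$ centralizes $K=\hat A/\hat B$, we get $y^2\in\CC_L(h)=1$. Thus $\hat A$ is elementary abelian. Let $1\ne\mu\in\Irr(L)$. By Proposition \ref{prop:second}(a) we have $f(\mu)=|A|\neq0$. So some real $\chi\in\Irr(P)$ lies over $\mu$. We show that $\chi$ is rational.

By Huppert's theorem, $\langle h\rangle$ is normal in $H$, and $H$ acts on it through powers of $2$. So by Clifford's theorem, the eigenvalues of $h$ on $L$ are the elements $\zeta^{2^k(1+2^e)}$ for one fixed $e$. Write $\mu\circ\delta(x,z)=\sum c_{ij}x_iz_j$. If $c_{ij}\ne0$, then $\zeta^{2^i+2^j}$ is one of these eigenvalues.

The powers of $2$ modulo $p$ are $\{1,2,4\}$ and $\{1,2,4,8,16,32,37,55,64\}$ respectively. Both are planar difference sets, so the residue of $2^i+2^j$ determines the pair $\{i,j\}$. Hence $c_{ij}=0$ unless $i-j=\pm e$. That is,
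$$\mu\circ\delta(x,z)=\Tr\big((cx_e+c'x_{-e})z\big)$$
for some $c,c'\in F$, and this form is not zero. If $e=0$, its left radical is zero. Otherwise $2e\ne0$, and the left radical lies in a line over the fixed field of $x\mapsto x_{2e}$. That field is a proper subfield of $\F_8$ or $\F_{512}$, so it is contained in $F_0$.

The stabilizer of any $\alpha\in\Irr(\hat A|\mu)$ maps into this left radical. By Lemma \ref{lem:line}, $\chi$ is rational. It is nontrivial on $L$, whereas $P/L$ already has non-linear rational characters. This contradicts \eqref{eq:one}.
\end{proof}

\begin{thm}\label{thm:two}
Every admissible group $P$ is of type I, II or III.
\begin{enumerate}
\item[(a)] In type I, $P$ is homocyclic, $Q_8$ or a Suzuki $2$-group.
\item[(b)] In type II, $P$ has class $3$ and exponent $4$, and $P/\ZZ(P)\cong A(3m,\theta)$ with $\theta$ of order $3$.
\item[(c)] In type III, $P$ has class $4$, exponent $8$ and order $2^{11m}$ with $m\in\{1,3\}$, and $P/\ZZ_2(P)\cong A(3m,\theta)$.
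\end{enumerate}
\end{thm}
\begin{proof}
If $\Phi(P)=1$, then $P$ is of type I. Otherwise choose a minimal $H$-invariant normal subgroup $L\le\Phi(P)$, and use induction with Propositions \ref{prop:first}, \ref{prop:second} and \ref{prop:third}.

In type II we have $\ZZ(P)=K$, because the pairings $\beta_\lambda$ are perfect. In type III, $\ZZ(P)/B$ is a proper $H$-submodule of the irreducible module $K$. So $\ZZ(P)=B$ and $\ZZ_2(P)=A$. The remaining claims follow from Lemma \ref{lem:coord} and Proposition \ref{prop:second}.
\end{proof}

\subsection*{Proofs of the main results}
We first show that both orders in type III occur. The groups come from truncated skew polynomial rings, a familiar source of Suzuki $2$-groups. They are analogues in characteristic $2$ of the division algebra groups in \cite{JT18}. In view of \cite{Lew08}, we claim no novelty for the existence of one example of class $4$.

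\begin{prop}\label{prop:exist}
For each $m\in\{1,3\}$ there is a group with exactly three real irreducible characters whose Sylow $2$-subgroup has class $4$ and order $2^{11m}$.
\end{prop}
\begin{proof}
Let $F=\F_{2^{3m}}$ and $x^\theta=x^{2^m}$. Let $R=F[t;\theta]/(t^5)$, where $tx=x^\theta t$, and put
$$P=(1+tR)/(1+F_0t^3).$$
The group $H=F^\times\rtimes{\rm Gal}(F/\F_2)$ has odd order. It acts on $P$: an element $u\in F^\times$ sends $t$ to $ut$, and the Galois group acts on coefficients. We count the real classes of $G=P\rtimes H$. Their elements lie in $P$ and are real in $P$. We say that an element has level $i$ if it lies in the image of $1+t^iR$ but not in that of $1+t^{i+1}R$.

On level $4$, the element $u$ acts as multiplication by $u^{2+2^m+2^{2m}}$. This exponent is coprime to $2^{3m}-1$. So level $4$ is one class of involutions.

The group $F^\times$ acts on the leading coefficients of level $3$, which lie in $F/F_0$, through the norm. On $F/F_0$ we have $\theta^2+\theta+1=0$, and this polynomial has no root in $F_0$. So the cyclic $3$-group ${\rm Gal}(F/\F_2)$, of order $3m=2^m+1$, permutes the $F_0$-lines of $F/F_0$ regularly. Moreover, conjugating $1+kt^3+lt^4$ by $1+xt$ adds $x(k+k^\theta)$ to $l$. So level $3$ is also one class of involutions.

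Suppose that an element $y$ of level $2$ is real. Using $F^\times$, we may assume that $y=1+t^2+wt^3+w't^4$. Then $y^{-1}=y+t^4$. So there are $g=1+g_1t+g_2t^2+\cdots$ and $c\in F_0$ with
$$gy+yg=(ct^3+t^4)g.$$
The coefficient of $t^3$ gives $g_1+g_1^{\theta^2}=c$. Taking traces to $F_0$ shows that $c=0$, and so $g_1\in F_0$. The coefficient of $t^4$ now gives
$$g_1(w+w^\theta)+g_2+g_2^{\theta^2}=1.$$
This is impossible, since the left side has trace $0$ over $F_0$. Elements of level $1$ have squares of level $2$, so they are not real either.

Thus $G$ has three real classes, and so three real irreducible characters. By Lemma \ref{lem:up}, $P$ is admissible. It is non-abelian of exponent $8$, so it is of type III by Theorem \ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:blocks}(a) we may assume that $\OO_{2'}(G)=1$, and clearly also that $P\ne1$. Propositions \ref{prop:alt}, \ref{prop:lie} and \ref{prop:S2} establish (S1) and (S2). So Theorem \ref{thm:red} applies to $M=\OO^{2'}(G)$.

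If $M=P$, then $G=P\rtimes H$ with $|H|$ odd, and $G$ is solvable. By Lemma \ref{lem:up} the group $P$ is admissible, and Theorem \ref{thm:two} gives the result.

Otherwise $M$ is quasisimple, $\ZZ(M)$ is a $2$-group and $S=M/\ZZ(M)\in\mathcal L$. If $S=\PSL_2(q)$ with $q$ odd, then $P$ is dihedral or generalized quaternion. For the other groups in $\mathcal L$, the quotient $P/\ZZ(M)$ has class at most $2$. So $P$ has class at most $3$.
\end{proof}

\begin{proof}[Proof of Corollary B]
In the proof above, $P$ can have class greater than $4$ only if $S=\PSL_2(q)$ with $q\equiv\pm1\pmod8$. In that case $G$ has at least four rational characters, as we saw in the proof of Proposition \ref{prop:S2}. This proves the first claim.

If $G$ has three real irreducible characters, then it is solvable by \cite{MN08}. So $P$ is admissible for a suitable $H$. The remaining claims follow from Theorem \ref{thm:two} and Proposition \ref{prop:exist}.
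\end{proof}

\section{Concluding remarks}\label{sec:comments}

We finish by discussing the hypotheses of Theorem A. First, the two excluded families do occur. Let $q\equiv7\pmod 8$ be a prime. The principal blocks of $\PSL_2(q)$ and $\SL_2(q)$ each contain exactly three rational characters. These are the trivial character, the Steinberg character, and the character attached to a linear character of order $4$ of a non-split torus. As $q$ varies, the Sylow $2$-subgroups run through dihedral and quaternion groups of unbounded order.

Second, the number three cannot be increased, even if we count all real characters of a solvable group.

\begin{prop}
There are solvable groups with exactly four real irreducible characters whose Sylow $2$-subgroups have arbitrarily large derived length.
\end{prop}
\begin{proof}
For $k\ge3$, let $P_k$ be the kernel of $\SL_2(\mathbb Z/2^k)\to\SL_2(\mathbb Z/4)$. Let $H\le\SL_2(\mathbb Z)$ have order $3$, and put $G=P_k\rtimes H$. The real elements of $G$ lie in $P_k$ and are real in $P_k$.

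Let $x=1+2^jX\in P_k$ with $X\not\equiv0\pmod 2$ and $2\le j\le k-2$. Modulo $2^{j+2}$, the element $x$ is central of order $4$, so it is not real. Hence the real elements form the central subgroup with $j\geq k-1$. This is the group of $2\times2$ matrices of trace zero over $\F_2$, and $H$ has orbits of sizes $1,1,3,3$ on it. So $G$ has four real classes. The derived length of $P_k$ is unbounded, because the congruence subgroup of level $4$ in $\SL_2(\mathbb Z)$ is not solvable.
\end{proof}

Finally, Theorem \ref{thm:two} determines the upper central structure of the groups of types II and III, and the orders in type III. We have not listed these groups up to isomorphism. In particular, we do not claim that the groups of Proposition \ref{prop:exist} are the only examples of their orders.

\end{document}
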